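\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,url,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\CP}{\mathbb P}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[The specialization theorem for quadric surface bundles]{A short proof of the specialization theorem for quadric surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

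\begin{abstract}
We give a short proof of Schreieder's theorem that a variety is stably irrational if it specializes to a quadric surface fibration over a surface with nontrivial discriminant and nontrivial second unramified cohomology.
The obstruction is evaluated on the singular special fibre itself.
No resolution or alteration is used, and the local study of quadric bundles is replaced by a parity argument on four coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Hassett, Pirutka and Tschinkel \cite{HPT} used quadric surface bundles over $\CP^2$ to show that rationality is not constant in smooth projective families.
They applied the degeneration method of Voisin \cite{voisin} and Colliot-Th\'el\`ene--Pirutka \cite{CTP}, which required them to resolve the special fibre explicitly.
Schreieder \cite[Theorem 1]{Sch18} then found a criterion that involves only the generic quadric of the special fibre.
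The aim of this note is to simplify its proof.

\begin{theorem}[Schreieder] \label{thm:main}
Let $f:Y\to S$ be a morphism from a complex projective variety to a complex surface.
Assume that
\begin{enumerate}
\item $f$ has as generic fibre a smooth quadric surface $Q$ over $K=\C(S)$;
\item the discriminant of $Q$ is not a square in $K$;
\item $H^2_{nr}(\C(Y)/\C,\Z/2)\neq 0$.
\end{enumerate}
Then no variety $X$ which specializes to $Y$ is stably rational.
\end{theorem}

In \cite{Sch18}, the surface $S$ is assumed to be rational; we will not need this.
Our argument also proves the more general \cite[Theorem 9]{Sch18}, which rules out decompositions of the diagonal, see Theorem \ref{thm:general} below.

The original proof shows that an unramified class restricts to zero on each divisor of a resolution of $Y$ that does not dominate $S$, and then applies the criterion of \cite[Proposition 26]{Sch19a}.
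The first step uses blow-ups of $S$, Clifford invariants and Pirutka's computation \cite[Theorem 3.17]{Pirutka}.
Colliot-Th\'el\`ene \cite[\S 4 and Appendix B]{CT} gave a simplified account.
It also works on a resolution of $Y$, and it obtains the vanishing from the Brauer groups of regular models of three types of quadrics over a discrete valuation ring.
A version for arbitrary quadrics, with alterations in place of resolutions, is \cite[Proposition 3.1 and Theorem 9.2]{Sch19b}.
This is the version on which the recent papers \cite{Hot,BBPZ} rely.

The proof below needs no smooth model of $Y$ and no integral model of $Q$.
It is classical that the unramified class comes from some $\alpha\in H^2(K,\Z/2)$.
There are then two steps.
\begin{enumerate}[(I)]
\item Suppose that $\alpha$ has a nonzero residue $u$ at a valuation of $K$.
Over the completion, any two diagonal coefficients of $Q$ whose valuations have the same parity have product $u$ modulo squares.
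This forces $Q$ to be given there by the norm form of $\alpha$ (Proposition \ref{prop:local}).
\item Evaluate $\alpha$ at the points of $Y$ above the generic point of $S$, and give all other points the value zero.
By (I), this rule respects rational equivalence of zero-cycles over any field (Proposition \ref{prop:cycles}).
\end{enumerate}
The rule distinguishes the generic point of $Y$ from its complex points, which is impossible if $Y$ is a specialization of a stably rational variety.

Both steps build on earlier ideas.
For divisorial valuations, the conclusion of (I) occurs inside the proof of \cite[Proposition 7]{Sch18}, and the norm form appears in the case analysis of \cite[Appendix B]{CT}, following Pirutka.
Step (II) adapts the usual reciprocity proof that Merkurjev's pairing \cite[\S 2.4]{merkurjev} on a smooth proper variety is well defined.
Liang and Xu \cite{LX} have recently used a closely related reciprocity argument to define invariants of zero-cycles on open varieties.
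Our contribution is the direct proof of (I), and the observation that (I) is exactly what makes the extension by zero work on $Y$ itself.

\subsection{Conventions and notations} \label{subsec:conventions}
Varieties are integral and separated.
A variety $X$ over a field $k$ \emph{specializes} to a complex variety $Y$ if there are a discrete valuation ring $R$ with residue field $\C$, a flat proper $R$-scheme $\mathcal X$ with special fibre $Y$, and an embedding $\Frac R\hookrightarrow k$ such that $X\simeq \mathcal X_k$.

The generic point of a $k$-variety $X$ defines a $k(X)$-point $\delta_X$ of $X_{k(X)}$.
A proper variety $X$ has a \emph{decomposition of the diagonal} if $\delta_X=z_{k(X)}$ in $\CH_0(X_{k(X)})$ for some zero-cycle $z$ on $X$.
A proper morphism is \emph{universally $\CH_0$-trivial} if it induces an isomorphism on $\CH_0$ after every extension of the ground field.

For a field $F\supset \C$, we put $H^i(F):=H^i(F,\Z/2)$, so that $H^1(F)=F^\ast/(F^\ast)^2$ and $H^2(F)=\Br(F)[2]$.
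The symbol $(a,b)=(a)\cup(b)$ is the class of a quaternion algebra.
As $-1$ is a square, its norm form is $\langle 1,a,b,ab\rangle$, and $(a,b)=0$ if and only if this form is isotropic \cite[Theorem III.2.7]{lam}.

A \emph{valuation} $v$ of $F$ always has value group $\Z$ and is trivial on $\C$.
We write $\mathcal O_v$, $\kappa(v)$ and $F_v$ for its ring, residue field and completion, and $\del_v:H^i(F)\to H^{i-1}(\kappa(v))$ for the residue map.
A class is \emph{unramified} if all its residues vanish; such classes form the group $H^i_{nr}(F/\C,\Z/2)$.
We use the following standard properties of residues, see \cite[Chapter II, Annex]{serre} and \cite[\S\S 1--2]{rost}.
\begin{enumerate}
\item[(R1)] If a valuation $w$ of $F'\supset F$ restricts to $e\cdot v$ with $e\geq 1$, then $\del_w(\gamma_{F'})=e\cdot(\del_v\gamma)_{\kappa(w)}$.
In particular, $\del_v$ factors through $H^i(F_v)$.
\item[(R2)] If $g\in F^\ast$, and $\gamma\in H^i_{\text{\'et}}(\mathcal O_v,\Z/2)$ has reduction $\overline\gamma\in H^i(\kappa(v))$, then $\del_v((g)\cup\gamma)=v(g)\cdot\overline\gamma$.
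\item[(R3)] The kernel of $\del_v$ on $H^2(F_v)$ is isomorphic to $H^2(\kappa(v))$.
\item[(R4)] If $D$ is a smooth projective curve over a field $L$ and $\gamma\in H^i(L(D))$, then $\sum_c\cores_{\kappa(c)/L}(\del_c\gamma)=0$, where $c$ runs through the closed points of $D$.
\end{enumerate}

\section{Unramified classes on quadric surfaces}

The discriminant enters only through the following classical fact, cf.\ \cite[\S 2]{CT}.
We recall the usual proof.

\begin{lemma} \label{lem:base}
Let $Q$ be a smooth quadric surface with nontrivial discriminant over a field $K\supset\C$.
Then every unramified class in $H^2(K(Q))$ comes from $H^2(K)$.
\end{lemma}

\begin{proof}
A class with no residue along any curve of the smooth surface $Q$ lies in $\Br(Q)\subset \Br(K(Q))$.
So it suffices to show that $\Br(K)\to\Br(Q)$ is bijective.
Let $G$ be the absolute Galois group of $K$.
Since $\overline Q\simeq\CP^1\times\CP^1$ has trivial Brauer group, the Hochschild--Serre spectral sequence gives an exact sequence
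$$
\Pic Q\longrightarrow(\Pic\overline Q)^G\longrightarrow\Br(K)\longrightarrow\Br(Q)\longrightarrow H^1(G,\Pic\overline Q).
$$
The two rulings form a basis of $\Pic\overline Q$, and $G$ exchanges them because the discriminant is nontrivial.
Hence the hyperplane class generates $(\Pic\overline Q)^G$, and the last group vanishes by Shapiro's lemma.
\end{proof}

\section{A vanishing result over completions}

\begin{proposition} \label{prop:local}
Let $K$ be the function field of a complex surface and let $Q$ be a smooth quadric surface over $K$.
Let $\alpha\in H^2(K)$ be a class such that $\alpha_{K(Q)}$ is unramified.
Then $\alpha_M=0$ for every valuation $v$ of $K$ and every field extension $M$ of $K_v$ with $Q(M)\neq\emptyset$.
\end{proposition}

\begin{proof}
Put $F:=K_v$.
The field $\kappa(v)$ has transcendence degree at most one over $\C$, and so $H^2(\kappa(v))=0$ by Tsen's theorem.
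By (R3), a class in $H^2(F)$ is determined by its residue.
Choose a unit $u$ whose reduction $\overline u$ represents $\del_v\alpha$.
Then (R2) gives
\begin{align} \label{eq:symbol}
\alpha_F=(\pi,u)\quad\text{for every $\pi\in F^\ast$ of odd valuation.}
\end{align}
We may thus assume that $u$ is not a square in $F$.

Fix a diagonal equation of $Q$.
We claim that any two of its four coefficients, say $a$ and $b$, satisfy
\begin{align} \label{eq:pair}
v(a)\equiv v(b) \pmod 2\quad\Longrightarrow\quad ab\in u\cdot (F^\ast)^2 .
\end{align}
Indeed, if $v(ab)$ is even, then $F':=F(\sqrt{ab})$ is an unramified extension of $F$; let $\kappa'$ be its residue field.
The quadric $Q$ has an $F'$-point, and so $F'(Q)=F'(x,y)$ is purely transcendental over $F'$.
Let $w$ be the Gauss valuation of $F'(x,y)$, which assigns to a polynomial the least valuation of its coefficients.
It extends $v$ and has residue field $\kappa'(x,y)$.
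We compute $\del_w\alpha$ by (R1) in two ways.
Starting from $K$, we find the class of $\overline u$.
Starting from $K(Q)$, where $\alpha$ is unramified, we find zero.
Hence $\overline u$ is a square in $\kappa'(x,y)$, and therefore in $\kappa'$.
By Hensel's lemma, $u$ is a square in $F'$.
Thus $F(\sqrt{ab})=F(\sqrt u)$, which proves (\ref{eq:pair}).

No three coefficients $a,b,c$ have valuations of the same parity, since otherwise the square $(ab)(bc)(ca)$ would lie in $u^3\cdot(F^\ast)^2$.
So two valuations are even and two are odd.
By (\ref{eq:pair}), the quadric $Q_F$ is therefore given by a form
$$
\langle a,au,c,cu\rangle=a\cdot\langle 1,u,\pi,\pi u\rangle,
$$
where $\pi:=c/a$ has odd valuation.
Up to the factor $a$, this is the norm form of $(\pi,u)$.
It is isotropic over $M$, and so $\alpha_M=0$ by (\ref{eq:symbol}).
\end{proof}

\section{Extension by zero}

Let $f:V\to S$ be a dominant morphism of complex varieties.
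Let $\eta=\Spec K$ be the generic point of $S$, and let $\alpha\in H^2(K)$.
For a field $L\supset\C$, call a point of $V_L$ \emph{horizontal} if it maps to $\eta$.
The residue field of such a point contains $K$.
We may thus define a homomorphism $\varepsilon$ from the zero-cycles on $V_L$ to $H^2(L)$ by setting, for a closed point $p$,
$$
\varepsilon(p):=
\begin{cases}
\cores_{\kappa(p)/L}(\alpha_{\kappa(p)})&\text{if $p$ is horizontal,}\\
0&\text{otherwise.}
\end{cases}
$$
The singularities of $V$ play no role in this definition, nor in the next result.

\begin{proposition} \label{prop:cycles}
Suppose that the generic fibre $V_\eta$ is proper over $K$, and that
\begin{enumerate}
\item[$(\ast)$] $\alpha_M=0$ for every valuation $v$ of $K$ and every field extension $M$ of $K_v$ with $V_\eta(M)\neq\emptyset$.
\end{enumerate}
Then $\varepsilon$ factors through $\CH_0(V_L)$.
\end{proposition}

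\begin{proof}
Let $C\subset V_L$ be a closed integral curve and let $g\in L(C)^\ast$.
We have to show that $\varepsilon(\operatorname{div}g)=0$.
If the generic point of $C$ is not horizontal, then no point of $C$ is, and we are done.
Otherwise $K\subset L(C)$, and $V_\eta$ has an $L(C)$-point.
Let $D$ be the smooth projective curve over $L$ with function field $L(C)$.
It contains the normalization of $C$ as an open subset.
We compute the residue of $(g)\cup\alpha\in H^3(L(C))$ at a closed point $c\in D$.

If $\ord_c$ is nontrivial on $K$, then it restricts to a positive multiple of a valuation $v$.
The completion of $L(C)$ at $c$ contains $K_v$, and $V_\eta$ has a point over it.
By $(\ast)$, the class $\alpha$ vanishes in this completion, and so the residue is zero.

Let $\Sigma$ be the set of the remaining closed points, that is, those with $K\subset\mathcal O_{D,c}$.
At $c\in\Sigma$, the residue is $\ord_c(g)\cdot\alpha_{\kappa(c)}$ by (R2).
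Hence (R4) reads
\begin{align} \label{eq:reciprocity}
\sum_{c\in\Sigma}\ord_c(g)\cdot\cores_{\kappa(c)/L}(\alpha_{\kappa(c)})=0.
\end{align}

Every closed point of $D$ above a horizontal point of $C$ lies in $\Sigma$.
Conversely, if $c\in\Sigma$, then $\Spec L(C)\to V_\eta$ extends to $\Spec\mathcal O_{D,c}$, because $V_\eta$ is proper over $K$.
As $C$ is closed in $V_L$, this means that $c$ lies above a horizontal point $p$ of $C$.
Moreover, $\cores_{\kappa(c)/L}(\alpha_{\kappa(c)})=[\kappa(c):\kappa(p)]\cdot\varepsilon(p)$.
The left hand side of (\ref{eq:reciprocity}) is therefore $\varepsilon(\operatorname{div}g)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The following lemma is the standard starting point of the degeneration method \cite{voisin,CTP}; for this formulation, see \cite[Lemma 2.4 and \S 3]{Sch19b}.
We include the argument.

\begin{lemma} \label{lem:diagonal}
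Let $X$ be a variety over a field $k$ which specializes to a complex variety $Y$.
\begin{enumerate}[(i)]
\item If $X$ is stably rational, then it has a decomposition of the diagonal.
\item If $X$ has a decomposition of the diagonal, then so does $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $W\subset X\times\A^m$ be a dense open subset that is isomorphic to an open subset of an affine space, and choose $(x,a)\in W(k)$.
Then $(\delta_X,a)\in W(k(X))$.
The line through these two points yields a morphism $\CP^1_{k(X)}\to X_{k(X)}$, because $X$ is proper.
It maps two rational points to $\delta_X$ and $x_{k(X)}$, which are thus rationally equivalent.

(ii) Let $\mathcal X$ and $R$ be as in Section \ref{subsec:conventions}, and put $F:=\Frac R$.
Since $Y$ is geometrically integral, so is $\mathcal X_F$, see \cite[12.2.4]{EGA}.
The cycles and functions that occur in the decomposition spread out over a finitely generated $F$-subalgebra of $k$.
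Restricting them to a general closed point of its spectrum, we get a decomposition over a finite extension of $F$.
Replace $R$ by the localization at a maximal ideal of its integral closure in that extension.
This does not change $Y$, and so we may assume that $k=F$.

The local ring $A$ of $\mathcal X$ at the generic point of $Y$ is a discrete valuation ring, as its maximal ideal is generated by a uniformizer of $R$.
It has fraction field $k(X)$ and residue field $\C(Y)$.
Consider the specialization homomorphism \cite[\S 20.3]{fulton}
$$
\CH_0(X_{k(X)})\longrightarrow\CH_0(Y_{\C(Y)}),
$$
which sends a point to the special fibre of its closure in $\mathcal X_A$.
It maps $\delta_X$ to $\delta_Y$.
For a zero-cycle $z$ on $X$ with specialization $z_0$ on $Y$, it maps $z_{k(X)}$ to $(z_0)_{\C(Y)}$.
\end{proof}

We prove Theorem \ref{thm:main} in a more general form.
The case where $S=\CP^2$ and $V\to U$ is a resolution of singularities is \cite[Theorem 9]{Sch18}.

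\begin{theorem} \label{thm:general}
Let $Y$ be a complex projective variety and $U\subset Y$ a dense open subset.
Let $\tau:V\to U$ be a proper birational morphism of varieties which is universally $\CH_0$-trivial.
Let $f:V\to S$ be a dominant morphism to a complex surface with function field $K$, and assume that
\begin{enumerate}[(a)]
\item $V_\eta$ is smooth and proper over $K$, and stably birational to a smooth quadric surface $Q$ over $K$;
\item for some $\alpha\in H^2(K)$, the class $\alpha_{K(Q)}$ is nonzero and unramified.
\end{enumerate}
If $X$ specializes to $Y$, then neither $X$ nor any resolution of $X$ has a decomposition of the diagonal, and $X$ is not stably rational.
\end{theorem}

\begin{proof}
Put $L:=\C(Y)=K(V_\eta)$.
The fields $L$ and $K(Q)$ have a common purely transcendental extension over $K$.
Brauer groups inject along such extensions, and so $\alpha_L\neq0$.
By the Lang--Nishimura lemma \cite{nishimura}, the existence of a rational point is a stable birational invariant of smooth proper varieties.
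Hence $V_\eta(M)\neq\emptyset$ implies $Q(M)\neq\emptyset$, and $(\ast)$ holds by Proposition \ref{prop:local}.
Proposition \ref{prop:cycles} thus yields a homomorphism $\varepsilon:\CH_0(V_L)\to H^2(L)$.

Suppose that $X$ has a decomposition of the diagonal.
By Lemma \ref{lem:diagonal}(ii), we have $\delta_Y=z_L$ in $\CH_0(Y_L)$ for some zero-cycle $z$ on $Y$.
Restrict this identity to $U_L$, and lift $z|_U$ to a zero-cycle $z'$ on $V$.
Since $\tau_\ast$ is injective on $\CH_0(V_L)$, we obtain $\delta_V=z'_L$.
The point $\delta_V$ is horizontal.
No point of $z'_L$ is, because closed points of $V$ map to closed points of $S$.
This gives the contradiction
$$
0\neq\alpha_L=\varepsilon(\delta_V)=\varepsilon(z'_L)=0 .
$$
So $X$ has no decomposition of the diagonal.
The same holds for any resolution of $X$, by pushforward, and $X$ is not stably rational by Lemma \ref{lem:diagonal}(i).
\end{proof}

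\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:base}, a nonzero unramified class in $H^2(\C(Y))=H^2(K(Q))$ comes from some $\alpha\in H^2(K)$.
Now apply Theorem \ref{thm:general} with $V=U=Y$.
\end{proof}

\begin{remark}
For Theorem \ref{thm:main} alone, one can follow \cite[\S 4]{CT} and use $\mathrm R$-equivalence in place of Chow groups.
Then $\varepsilon$ is needed only on $Y(L)$, and no corestriction occurs.
Indeed, consider a morphism $\CP^1_L\to Y_L$ which sends the generic point to a horizontal point.
At each closed point of $\CP^1_L$, the class $\alpha$ either comes from the local ring or vanishes in the completion.
Hence $\alpha_{L(\CP^1)}$ lies in $\Br(\CP^1_L)=\Br(L)$, and in both cases this constant is the value of $\varepsilon$ at the image of an $L$-point.
So $\varepsilon$ is constant on $\mathrm R$-equivalence classes.
If $X$ were stably rational, the line in the proof of Lemma \ref{lem:diagonal}(i) would specialize over the ring $A$ to an $\mathrm R$-equivalence between $\delta_Y$ and a complex point of $Y$.
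\end{remark}

\begin{thebibliography}{99}

\bibitem{BBPZ}
C.\ B\"ohning, H.-C.\ Graf von Bothmer, A.\ Pirutka and Z.\ Zhang, \emph{Stable irrationality of quartic hypersurfaces}, arXiv:2611.15702.

\bibitem{CT}
J.-L.\ Colliot-Th\'el\`ene, \emph{Introduction to work of Hassett--Pirutka--Tschinkel and Schreieder}, arXiv:1806.00598.

\bibitem{CTP}
J.-L.\ Colliot-Th\'el\`ene and A.\ Pirutka, \emph{Hypersurfaces quartiques de dimension 3: non-rationalit\'e stable}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ \textbf{49} (2016), 371--397.

\bibitem{fulton}
W.\ Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{EGA}
A.\ Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ.\ Math.\ IH\'ES \textbf{28} (1966).

\bibitem{HPT}
B.\ Hassett, A.\ Pirutka and Yu.\ Tschinkel, \emph{Stable rationality of quadric surface bundles over surfaces}, Acta Math.\ \textbf{220} (2018), 341--365.

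\bibitem{Hot}
J.\ Hotchkiss, \emph{The rationality problem for hypersurfaces of degree at least five}, arXiv:2610.10509.

\bibitem{lam}
T.\ Y.\ Lam, \emph{Introduction to quadratic forms over fields}, Grad.\ Stud.\ Math.\ \textbf{67}, AMS, 2005.

\bibitem{LX}
J.\ Liang and S.\ Xu, \emph{Decompositions of the diagonal of complete intersections in products of projective spaces}, arXiv:2611.18966.

\bibitem{merkurjev}
A.\ Merkurjev, \emph{Unramified elements in cycle modules}, J.\ London Math.\ Soc.\ \textbf{78} (2008), 51--64.

\bibitem{nishimura}
H.\ Nishimura, \emph{Some remarks on rational points}, Mem.\ Coll.\ Sci.\ Univ.\ Kyoto Ser.\ A Math.\ \textbf{29} (1955), 189--192.

\bibitem{Pirutka}
A.\ Pirutka, \emph{Varieties that are not stably rational, zero-cycles and unramified cohomology}, arXiv:1603.09261.

\bibitem{rost}
M.\ Rost, \emph{Chow groups with coefficients}, Doc.\ Math.\ \textbf{1} (1996), 319--393.

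\bibitem{Sch18}
S.\ Schreieder, \emph{Quadric surface bundles over surfaces and stable rationality}, Algebra Number Theory \textbf{12} (2018), 479--490; arXiv:1706.01358.

\bibitem{Sch19a}
S.\ Schreieder, \emph{On the rationality problem for quadric bundles}, Duke Math.\ J.\ \textbf{168} (2019), 187--223.

\bibitem{Sch19b}
S.\ Schreieder, \emph{Stably irrational hypersurfaces of small slopes}, J.\ Amer.\ Math.\ Soc.\ \textbf{32} (2019), 1171--1199.

\bibitem{serre}
J.-P.\ Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{voisin}
C.\ Voisin, \emph{Unirational threefolds with no universal codimension $2$ cycle}, Invent.\ Math.\ \textbf{201} (2015), 207--237.

\end{thebibliography}

\end{document}
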